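\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Good sections without subadjunction]{Good sections of Fano-Mori contractions without subadjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to Z$ be a local contraction of a terminal $n$-fold, supported by $K_X+\tau L$ with $L$ Cartier and $f$-ample. Andreatta and Tasin proved that a general member of $|L|$ is again terminal when $\tau>n-3>0$.

We derive their theorem directly from Kawamata-Viehweg vanishing, using one threshold on one resolution. The proof needs neither subadjunction nor semipositivity, and it quotes no non-vanishing theorem.
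\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to Z$ be a local contraction of a log terminal variety of dimension $n$, supported by $K_X+\tau L$, where the Cartier divisor $L$ is $f$-ample and $\tau\in\Q$ is positive (the terminology is recalled in Section \ref{notation}). To study $f$ by induction on $n$, one needs a member of $|L|$ whose singularities are no worse than those of $X$. The main theorem of Andreatta and Tasin provides one when $\tau$ is large.

\begin{theorem}[{\cite[Theorem 1.1]{AT16}}]\label{main}
Suppose that $X$ is terminal and that $\tau>n-3>0$. Then $|L|$ is not empty, and a general $X'\in|L|$ is a variety with terminal singularities. Moreover $f$ restricts to a local Fano-Mori contraction $X'\to Z':=f(X')$, supported by $K_{X'}+(\tau-1)L_{|X'}$.
\end{theorem}

The purpose of this note is to give a simpler proof. We do not revisit the applications to birational contractions given in \cite{AT16}.

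The original proof produces sections of $L$ on minimal log canonical centres. It relies on subadjunction \cite{Kaw98,FG12}, and so on the semipositivity of Hodge bundles, and on the non-vanishing theorems of Ambro for log Fano varieties \cite{Am99} and of Kawamata for surfaces \cite{Kaw00}. These tools are applied four times, together with inversion of adjunction and the slicing lemmas of \cite{AW93}: to find a section, to exclude fixed components, to show that $X'$ is log terminal, and to show that it is terminal. Ambro's theorem has a shorter proof in \cite[Theorem 5.1]{Kaw00}, and Xie \cite{Xie09} reproved Kawamata's by the Fourier-Mukai transform. Subadjunction is still what allows one to apply them to a centre.

Our proof differs in two ways. First, the four applications are replaced by a single estimate: the base ideal of $|L|$ has log canonical threshold greater than $2$ (Proposition \ref{threshold}). Second, we never construct a boundary on the centre $W$. Riemann-Roch only asks for the inequality
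$$
(K_W+(w-3)L)\cdot L^{w-1}<0,\qquad w=\dim W.
$$
If this failed, Kawamata-Viehweg vanishing would give $H^1(C,K_C)=0$ for a curve section $C$ of $W$. This observation leads to a short proof of all the non-vanishing we need (Lemma \ref{nonvanishing}).

The framework is the classical base point free method \cite[Chapter 3]{KM98}, which was applied to good divisors by Reid, Alexeev \cite{Al91} and Mella \cite{Mel99}, among others. The other ideas taken from earlier work are listed in Remark \ref{credits}.

\section{Notation}\label{notation}

We work over $\C$, and we follow \cite{KM98} for discrepancies and singularities of pairs. Varieties are irreducible, and snc means simple normal crossing.

A \emph{local contraction} is a projective morphism $f:X\to Z$ of normal varieties with $Z$ affine and $f_*\cO_X=\cO_Z$; isomorphisms are allowed. By compactifying and normalizing, one sees that these are the restrictions of contractions of projective varieties over affine open sets, as in \cite{AT16}. We say that $f$ is \emph{supported} by a $\Q$-Cartier divisor if that divisor is numerically trivial over $Z$, and that $f$ is \emph{Fano-Mori} if $-K_X$ is $f$-ample. On varieties projective over $Z$, ampleness, nefness and numerical equivalence $\equiv$ are understood over $Z$.

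A \emph{general member} of $|L|$ is the divisor of a general element of a sufficiently large finite dimensional subspace of $H^0(X,L)$. It is enough that the subspace generate the $\cO(Z)$-module $H^0(X,L)$ and contain $s,z_1s,\dots,z_ms$, where $s\neq0$ is a section and the $z_j$ generate the algebra $\cO(Z)$.

Our main tool is the following.

\begin{theorem}[Kawamata-Viehweg, {\cite[1-2-5 and 1-2-6]{KMM87}}]\label{KV}
Let $(Y,\Delta)$ be a klt pair, $\varphi:Y\to T$ a projective morphism and $D$ a Cartier divisor on $Y$. If $D-(K_Y+\Delta)$ is $\varphi$-nef and $\varphi$-big, then $R^i\varphi_*\cO_Y(D)=0$ for $i>0$.
\end{theorem}

We recall a standard consequence. If $E$ is smooth and projective, and $H$ is the pull-back of an ample Cartier divisor under a surjection $E\to W$, then
\begin{equation}\label{negative}
H^i(E,-H)=0\qquad\text{for }i<\dim W.
\end{equation}
For $\dim E=\dim W$ this is the Serre dual of Theorem \ref{KV}. Otherwise a smooth ample divisor $E'\subset E$ still maps onto $W$, the group $H^i(E,-H)$ injects into $H^i(E',-H)$ by Kodaira vanishing, and induction applies.

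Besides the theorems of Hironaka and Bertini, we use two classical facts. The first is Riemann-Roch for an ample Cartier divisor $L$ on a normal projective variety $W$ of dimension $w\geq1$:
\begin{equation}\label{RR}
\chi(W,tL)=\frac{L^w}{w!}\,t^w-\frac{K_W\cdot L^{w-1}}{2\,(w-1)!}\,t^{w-1}+\text{terms of lower degree}.
\end{equation}
The second is Castelnuovo's theorem that a smooth projective surface with $\chi(\cO)<0$ is birationally ruled \cite[Theorem X.4]{Be96}. Such a surface has a morphism with general fibre $\PP^1$ onto a smooth curve of genus $1-\chi(\cO)\geq2$.

Finally we record the usual argument for normality (cf.\ \cite[Section 5.4]{KM98}).

\begin{remark}\label{normal}
Let $\mu:Y\to X$ be a resolution of a normal variety and $T\subset Y$ a smooth divisor. Let $N$ be an effective exceptional divisor with no component in common with $T$, such that $R^1\mu_*\cO_Y(N-T)=0$. Then $\cO_X=\mu_*\cO_Y(N)\to\mu_*\cO_T(N)$ is onto. This map factors through the inclusions
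$$
\cO_{\mu(T)}\subset\mu_*\cO_T\subset\mu_*\cO_T(N),
$$
so both are equalities. In particular $\mu(T)$ is normal.
\end{remark}

\section{Existence of good sections}

We first prove the non-vanishing statement, then the estimate for the base ideal, and last Theorem \ref{main}.

\begin{Lemma}\label{nonvanishing}
Let $g:E\to W$ be a surjective morphism of varieties projective over an affine variety, with $E$ smooth and $\dim W=w$. Let $L$ be an ample Cartier divisor on $W$ and put $H=g^*L$. Let $N$ be an effective divisor on $E$, and $\Delta$ a $\Q$-divisor on $E$ with snc support and coefficients in $[0,1)$. Suppose that
\begin{itemize}
\item[(i)] the inclusion $\cO_W\subset g_*\cO_E(N)$ is an equality;
\item[(ii)] $N+tH-(K_E+\Delta)$ is ample for $t\geq\min\{1,3-w\}$.
\end{itemize}
Then $H^0(W,L)\neq0$.
\end{Lemma}

\begin{proof}
By (i) we have $g_*\cO_E=\cO_W$, so $W$ is normal. Let $k$ be the algebraic closure of the fraction field of $R=H^0(W,\cO_W)=H^0(E,\cO_E)$; as an abstract field, $k\cong\C$. The flat base change $R\to k$ turns $E$ and $W$ into projective varieties and $H^0(W,L)$ into $H^0(W,L)\otimes_Rk$. It does not increase $w$, and by generic smoothness it preserves the hypotheses. So we may assume that $W$ is projective. We may also assume $w\geq1$.

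By (i), (ii) and Theorem \ref{KV},
\begin{equation}\label{push}
g_*\cO_E(N)=\cO_W,\qquad R^ig_*\cO_E(N)=0\quad\text{for }i>0.
\end{equation}
Hence the composition $H^i(W,tL)\to H^i(E,tH)\to H^i(E,N+tH)$ is an isomorphism. Applying Theorem \ref{KV} to the last group and \eqref{negative} to the middle one, we get
\begin{equation}\label{vanish}
H^i(W,tL)=0\quad\text{if}\quad
\begin{cases}
i>0\text{ and }t\geq\min\{1,3-w\},\text{ or}\\
i<w\text{ and }t<0.
\end{cases}
\end{equation}

\emph{Step 1: the canonical degree.} We claim that
\begin{equation}\label{degree}
(K_W+(w-3)L)\cdot L^{w-1}<0.
\end{equation}
Let $C$ be the intersection of $w-1$ general members of a very ample system $|mL|$, and let $E_C=g^{-1}(C)$. By Bertini, $C$ is a smooth curve in the smooth locus of $W$, $E_C$ is smooth, and $\Delta_{|E_C}$ has snc support. Property \eqref{push} passes to a general $T\in|mL|$, as one sees by pushing forward
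$$
0\to\cO_E(N-g^*T)\to\cO_E(N)\to\cO_{g^*T}(N)\to0.
$$
After $w-1$ such cuts it holds for $E_C\to C$, and therefore
$$
H^1(E_C,N+g^*K_C)=H^1(C,K_C)\neq0.
$$
On the other hand, adjunction on $C$ and on $E_C$ gives
\begin{multline*}
N_{|E_C}+g^*K_C-(K_{E_C}+\Delta_{|E_C})\\
\equiv\big(N+(3-w)H-(K_E+\Delta)\big)_{|E_C}+g^*\big((K_W+(w-3)L)_{|C}\big).
\end{multline*}
The first summand is ample by (ii). If \eqref{degree} were false, the second would be nef, and Theorem \ref{KV} would give $H^1(E_C,N+g^*K_C)=0$. This proves the claim.

\medskip
\emph{Step 2: Riemann-Roch.} Put $p(t)=\chi(W,tL)$, so that $p(1)=h^0(W,L)$ by \eqref{vanish}. The $(w-1)$-st backward difference sends $t^w$ to $w!\,(t-\frac{w-1}{2})$, sends $t^{w-1}$ to $(w-1)!$, and kills lower powers. Applying it to \eqref{RR} and evaluating at $t=1$, we find
$$
\sum_{j=0}^{w-1}(-1)^j\binom{w-1}{j}p(1-j)=-\frac12\,(K_W+(w-3)L)\cdot L^{w-1}>0.
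$$
For $w=1$ this says $p(1)>0$, and for $w=2$ it says $p(1)>\chi(\cO_W)$. For $w\geq3$, \eqref{vanish} gives
$$
p(0)=1,\qquad p(t)=0\ \text{ for integers }3-w\leq t<0,\qquad(-1)^wp(2-w)\geq0,
$$
and so $p(1)>w-1$. The lemma is now proved unless $w=2$ and $\chi(\cO_W)<0$.

\medskip
\emph{Step 3: ruled surfaces.} In that case let $\rho:\widetilde W\to W$ be a resolution. By the Leray spectral sequence $\chi(\cO_{\widetilde W})\leq\chi(\cO_W)<0$. So there is a morphism $\pi:\widetilde W\to B$ with general fibre $\PP^1$ onto a smooth curve of genus at least $2$. The rational map $h=\pi\circ\rho^{-1}\circ g:E\dashrightarrow B$ is a morphism, because $E$ is smooth and $B$ embeds in an abelian variety.

Consider the vector bundle $\cV=h_*\cO_E(N+H)$. Since $\rho^*L$ is nef and the general fibre of $\pi$ is $\PP^1$, there is a non-zero section of $\rho^*L$ over some open set $U\subset B$. Its pull-back is a section of $H$ on $h^{-1}(U)$, regular outside codimension two and hence everywhere. Thus $\cV\neq0$. For every divisor $P$ on $B$ with $\deg P\geq0$, (ii) and Theorem \ref{KV} give
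$$
H^1(B,\cV(P))\subset H^1(E,N+H+h^*P)=0.
$$

Fix $b\in B$. Taking $P=b-b'$ for all $b'\in B$, we see that $\cV(b)$ is globally generated. Taking $P=b$, we see that it is not a trivial bundle, because $H^1(B,\cO_B)\neq0$. So $h^0(B,\cV(b))>\operatorname{rk}\cV$, and some non-zero section of $\cV(b)$ vanishes at $b$. Therefore
$$
H^0(W,L)=H^0(E,N+H)=H^0(B,\cV)\neq0,
$$
which completes the proof.
\end{proof}

Now let $f:X\to Z$ be a local contraction supported by $K_X+\tau L$, with $X$ log terminal of dimension $n$ and $L$ ample and Cartier. By Hironaka's theorem, a sequence of blow-ups gives a log resolution $\mu:Y\to X$ of $X$ and, if $|L|\neq\emptyset$, of the base ideal of $|L|$. Its exceptional locus is the support of an effective divisor $G$ such that $-G$ is $\mu$-ample. Put $H=\mu^*L$ and write
$$
K_Y=\mu^*K_X+\sum a_iE_i,\qquad\text{and, if }|L|\neq\emptyset,\qquad H=M+\sum r_iE_i.
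$$
Here $\sum r_iE_i$ is the fixed part of $|H|$, the system $|M|$ is base point free, and $\sum E_i$ is the snc divisor formed by the exceptional divisors and the fixed components. We have $a_i>-1$ for all $i$, and $a_i=0$ if $E_i$ is not exceptional.

\begin{Proposition}\label{threshold}
If $\tau>n-3>0$, then $|L|\neq\emptyset$ and $a_i+1>2r_i$ for every $i$.
\end{Proposition}

\begin{remark}\label{credits}
The factor $2$ corresponds to the use of two general members of $|L|$ in \cite[Theorem 2.3]{Mel99} and in \cite{AT16}. The closest arguments without subadjunction that we know are \cite[Lemma 2.1]{Mel99} and \cite[Lemma 5.3(3)]{Am99}. They require $w-1$ negative roots of the Hilbert polynomial, where we have only $w-3$.

In Lemma \ref{nonvanishing}, the computation of Step 2 is that of \cite[Lemma 2]{Am99}, which builds on work of Alexeev and Prokhorov; we have only rewritten it as a finite difference. The factorization that gives \eqref{vanish} is familiar from the theory of rational singularities \cite{Kov00}. The reduction to ruled surfaces appears in \cite{Am99,Kaw00}. Step 3 is an elementary version, on a curve, of the method of twisting by $\operatorname{Pic}^0$ in \cite{CH02,Xie09}.
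\end{remark}

\begin{proof}[Proof of Proposition \ref{threshold}]
Choose rational numbers $\delta_i$ with $0<\delta_i<a_i+1$ such that
$$
A=(\tau-n+3)H-\sum\delta_iE_i
$$
is ample. This is possible because $(\tau-n+3)H-\eta G$ is ample for small $\eta>0$, and ampleness is an open condition.

Write $\sum(a_i-\delta_i)E_i=N_0-\Delta_0$, where $N_0$ is the round-up. Then $N_0$ is effective and exceptional, so $\mu_*\cO_Y(N_0)=\cO_X$. Also
$$
N_0+tH-(K_Y+\Delta_0)\equiv(t+n-3)H+A
$$
is ample for $t\geq3-n$. Lemma \ref{nonvanishing}, applied to $\mu$, shows that $|L|\neq\emptyset$.

Suppose now that $a_i+1\leq2r_i$ for some $i$. Then the number
$$
c=\min_{r_i>0}\frac{a_i+1-\delta_i}{r_i}
$$
satisfies $0<c<2$. After a small change of the $\delta_i$, the minimum is attained by just one of the $E_i$, which we call $E$. Put $W=\mu(E)$ and $w=\dim W$. If $w=n-1$, then $E$ is not exceptional and $c<1$. Hence $c<n-w$ in every case. Since also $c<2\leq n-2$, we have
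\begin{equation}\label{range}
c+3-n<\min\{1,3-w\}.
\end{equation}

By the choice of $c$ we can write
$$
\sum(a_i-cr_i-\delta_i)E_i=N-E-\Delta,
$$
where $N$ is an effective exceptional integral divisor, $\Delta$ has coefficients in $[0,1)$, and neither contains $E$. Then
\begin{equation}\label{ample}
N-E+tH-(K_Y+\Delta)\equiv(t+n-3-c)H+cM+A,
\end{equation}
which is ample for $t\geq\min\{1,3-w\}$ by \eqref{range}. Taking $t=1$, Theorem \ref{KV} gives
$$
R^1\mu_*\cO_Y(N-E)=0\qquad\text{and}\qquad H^1(Y,N-E+H)=0.
$$

We apply Lemma \ref{nonvanishing} to $E\to W$, with $N_{|E}$ and $\Delta_{|E}$. Condition (i) follows from the first vanishing and Remark \ref{normal}. Condition (ii) follows by restricting \eqref{ample} to $E$. So $H^0(E,N+H)=H^0(W,L)\neq0$. By the second vanishing, some section of $N+H$ on $Y$ does not vanish identically on $E$.

But $N$ is effective and exceptional, so every section of $N+H$ comes from $H^0(X,L)$. All these sections vanish on $E$, which is a fixed component of $|H|$. This is a contradiction.
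\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{threshold}, $|L|\neq\emptyset$, and $r_i\geq1$ implies $a_i>2r_i-1\geq r_i$. In particular every $E_i$ is exceptional. If $r_i=0$, then $a_i>r_i$ because $X$ is terminal. So all the coefficients of
$$
\Gamma=\sum(a_i-r_i)E_i
$$
are positive. For a general $X'\in|L|$ we have $\mu^*X'=S+\sum r_iE_i$, where, by Bertini, $S\in|M|$ is smooth and $S+\sum E_i$ is snc. Thus the Cartier divisor $X'=\mu_*S$ is reduced, and
\begin{equation}\label{adjunction}
K_Y+S=\mu^*(K_X+X')+\Gamma.
\end{equation}

The divisor $\lceil\Gamma\rceil-S$ is numerically equivalent over $X$ to $K_Y+(\lceil\Gamma\rceil-\Gamma)$. As $\mu$ is birational, Theorem \ref{KV} gives $R^1\mu_*\cO_Y(\lceil\Gamma\rceil-S)=0$, and $X'$ is normal by Remark \ref{normal}. By adjunction $K_{X'}=(K_X+X')_{|X'}$ is $\Q$-Cartier, and \eqref{adjunction} restricts to
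$$
K_S=(\mu_{|S})^*K_{X'}+\Gamma_{|S}.
$$
Each exceptional divisor of the resolution $S\to X'$ lies in some $E_i$, and so has positive discrepancy. Hence $X'$ has terminal singularities.

Since $-L-K_X\equiv(\tau-1)L$ is ample, Theorem \ref{KV} gives $R^1f_*\cO_X(-X')=0$. So $\cO_Z\to f_*\cO_{X'}$ is onto, that is, $f_*\cO_{X'}=\cO_{Z'}$. Therefore $Z'$ is normal and affine, and $X'\to Z'$ has connected fibres.

Next we check that $X'$ is irreducible. If $\dim Z<n$, the ample divisor $X'$ meets every fibre of $f$. Then $Z'=Z$, so $X'$ is connected as well as normal. If $\dim Z=n$, the sections $s,z_1s,\dots,z_ms$ define a birational map, and $S$ is irreducible by Bertini.

Thus $X'\to Z'$ is a local contraction. Finally
$$
K_{X'}+(\tau-1)L_{|X'}\equiv(K_X+\tau L)_{|X'}\equiv0,
$$
and the contraction is Fano-Mori because $\tau>1$.
\end{proof}

\end{document}
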